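\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\val}{\mathit{val}}
\newcommand{\df}{\mathit{def}}
\newcommand{\dep}{\mathit{depth}}
\newcommand{\per}{\mathit{per}}

\title{Dynamic Strings with Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a persistent collection of strings whose letters are unknowns, and which changes through the following operations:
\begin{itemize}
\item $\op{fresh}$ -- creates a string of new unknowns, with its length given in binary,
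\item $\op{concat}$ and $\op{split}$ -- build new strings out of existing ones,
\item $\op{unify}$ -- declares that two strings of the same length are equal, letter by letter,
\item $\op{LCP}$ -- finds how long a prefix two strings are forced to share.
\end{itemize}
Without $\op{unify}$ this is the dynamic strings problem, and for strings of length one it is union--find. We give a deterministic online data structure for the combination. It executes $t$ operations in $O(t\log^{11}n)$ time, where $n$ bounds both $t$ and the lengths of the strings. The previous online bound was quadratic in $t$.

As a consequence, systems of substring equations, orbits of interval pairings, and conjunctions of bit-vector equalities with concatenation and extraction can all be maintained under insertions in amortized polylogarithmic time. We also show that a polylogarithmic worst-case bound, or support for undoing an equation, would give a near-linear algorithm for triangle detection.

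The structure uses neither fingerprints nor locally consistent parsing. Its core is a union--find structure for intervals that overlap with arbitrary shifts.
\end{abstract}

\section{Introduction}

Suppose that we are reconstructing a very long text from statements of the form ``these two fragments are equal''. The statements arrive one by one, and in between we want to know whether the equality of some other two fragments already follows. A decompressor that receives copy instructions in arbitrary order is in this situation. So is a solver reasoning about slices of wide bit-vectors, and so is a topologist who glues sheets of a surface together and asks which of them are connected.

Two special cases are well understood. If all fragments are single letters, we need a union--find structure~\cite{Tarjan}. If the letters are known from the start, and strings are only cut and joined, we have the dynamic strings problem. Gawrychowski, Karczmarz, Kociumaka, Łącki, and Sankowski~\cite{GKKLS} solved it with $O(\log n)$-time updates, with high probability, and proved that this is optimal.

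The two solutions do not combine. A dynamic strings structure gives equal strings equal names, and the names are computed from the letters. When two letters become equal, the name of every string containing one of them may change. A single equation may identify exponentially many pairs of letters, and its consequences propagate along chains of overlapping fragments of exponential length.

We show that the combined problem can nevertheless be solved in amortized polylogarithmic time per operation.

\subsection{Our Results}

\paragraph{Dynamic String Unification}
The online problem was studied by Kociumaka, Nogler, and Wellnitz~\cite[Lemma~4.10]{KNW}, in the form of substring equations on a single text. They maintain a grammar for the most general solution, and process $k$ equations on a text of length $N$ in $O(k^2\log^7N)$ total time. We make the dependence on the number of operations near-linear. The operations are defined precisely in Section~\ref{sec:overview}.

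\begin{theorem}\label{thm:main}
There is a deterministic online data structure that executes any sequence of $t$ operations $\op{fresh}$, $\op{concat}$, $\op{split}$, $\op{unify}$, $\op{LCP}$, $\op{letter}$, and $\op{count}$ in $O(t\log^{11}n)$ time. Here $n\ge 2$ is an upper bound on $t$ and on the length of every string.
\end{theorem}

\paragraph{Substring Equations}
A system of $k$ substring equations on a text of length $N$ can be solved offline in $O(N+k)$ time~\cite{GKRRW}, and in time polynomial in $k\log N$~\cite{PR,AHT}. Such systems include bidirectional macro schemes~\cite{SS}, and they have recently been studied as a compression format in their own right~\cite{SB}. With Theorem~\ref{thm:main}, equations can be inserted in any order and interleaved with access and comparison queries, at amortized polylogarithmic cost.

\paragraph{Orbits of Interval Pairings}
Agol, Hass, and Thurston~\cite{AHT} compute the orbits of $k$ isometries between subintervals of $\{1,\ldots,N\}$ in time polynomial in $k\log N$. Their algorithm is a standard tool for normal curves and surfaces; see, e.g.,~\cite{Lackenby}. We obtain an incremental counterpart that answers same-orbit queries in amortized polylogarithmic time. If all pairings preserve orientation, it also maintains the number of orbits.

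\paragraph{Bit-Vector Equalities}
The core theory of bit-vectors has equality, concatenation, and extraction. The decision procedures of~\cite{CMR,BS} cut variables into slices, whose number can be exponential in the size of the formula. We obtain an incremental procedure with amortized time polylogarithmic in the widths and in the size of the formula.

\paragraph{Limits}
Our bound is not tight. The only unconditional lower bound we have is the $\Omega(\log n)$ of~\cite{GKKLS}, and we have not tried to minimize the exponent $11$. On the other hand, amortization appears to be unavoidable: a polylogarithmic worst-case bound would yield near-linear triangle detection (Theorem~\ref{thm:triangle}). All lengths are part of the input, so our results do not address word equations with variables of unknown length.

\subsection{Related Techniques}

Dynamic strings are usually maintained by a locally consistent parsing~\cite{MSU,ABR,GKKLS,KK} or by fingerprints. In both approaches, equality is computed eagerly and bottom-up. We work lazily and top-down: equalities are verified when a query needs them, and are then remembered. Remembering verified equalities in a union--find structure goes back to Hopcroft and Karp~\cite{HK}. Splitting claimed equalities into shorter ones, with periodicity limiting their number, is the idea behind the first equality tests for straight-line programs~\cite{Plandowski,HJM}. Processing substring equations one length scale at a time appears in~\cite{GKRRW}.

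The remaining layers of our structure also build on known ideas. We use balanced grammars~\cite{Rytter}, heavy paths in grammars~\cite{Bille}, and the fact that a fragment generated by a grammar has a copy crossing the boundary in some production, which underlies string attractors~\cite{KP}. Blocks of unknowns as terminals of a grammar come from~\cite{KNW}. Eliminating pieces while charging the logarithms of their lengths is a known strategy~\cite{AHT,EN,KNW}, and we do not claim it as new.

The new ingredient is the structure of Section~\ref{sec:compare}. It remembers equalities between \emph{misaligned} fragments with logarithmic depth and without fragmenting them. This is what lets us avoid recomputing anything when letters are identified.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} describes the interface and the representation. Section~\ref{sec:navigate} shows how to navigate through a grammar whose leaves keep being expanded. In Section~\ref{sec:compare} we compare strings in such a grammar, and in Section~\ref{sec:unify} we implement $\op{unify}$ and prove Theorem~\ref{thm:main}. Lower bounds are given in Section~\ref{sec:lower} and applications in Section~\ref{sec:apps}. The model of computation is discussed in Appendix~\ref{app:model}.

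\section{Preliminaries}\label{sec:prelim}

Positions in strings start from $0$, and $w[a..b)$ is the fragment $w[a]\cdots w[b-1]$. A positive integer $p$ is a \emph{period} of $w$ if $w[i]=w[i+p]$ whenever both positions exist. All intervals are intervals of integers. For $I=[a,b]$ and $r\ge0$, we write $I^{+r}=[a-r,b+r]$.

\begin{fact}[\cite{FW}]\label{fact:fw}
If a string of length at least $p+q$ has periods $p$ and $q$, then it has period $\gcd(p,q)$.
\end{fact}

We assume that the bound $n$ is known in advance (see Appendix~\ref{app:model}), and we set $L=\lceil\log n\rceil$. Logarithms are binary unless a base is given.

A \emph{symbol} $A$ is an object with a length $|A|\in[1,n]$. A \emph{sequence} of symbols is stored as an AVL tree with the symbols in its leaves. Nodes are immutable and are shared between trees. Each node $X$ stores its length $|X|$, which is the total length of the leaves below it, counted with multiplicity. We identify a sequence with its root, and we regard symbols as nodes too.

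\begin{fact}[see \cite{Rytter}]\label{fact:avl}
A sequence of length at most $n$ has height $O(L)$. Concatenating two such sequences, or splitting one between two leaves, takes $O(L)$ time, creates $O(L)$ nodes, and leaves the arguments intact.
\end{fact}

\section{Overview of Our Result}\label{sec:overview}

We maintain a collection of nonempty strings of \emph{unknowns}, accessed through handles, and an equivalence relation $\approx$ on the unknowns. The updates are as follows.
\begin{itemize}
\item $\op{fresh}(\ell)$ adds a string of $\ell$ new unknowns, each forming a class of its own.
\item $\op{concat}(u,v)$ adds $uv$.
\item $\op{split}(w,k)$, for $0<k<|w|$, adds $w[0..k)$ and $w[k..|w|)$.
\item $\op{unify}(u,v)$, for $|u|=|v|$, replaces $\approx$ by the smallest equivalence relation that contains $\approx$ and all pairs $(u[i],v[i])$.
\end{itemize}
No update destroys its arguments. There are three queries.
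\begin{itemize}
\item $\op{LCP}(u,v)$ returns the largest $k\le\min(|u|,|v|)$ such that $u[i]\approx v[i]$ for all $i<k$. In particular, it tests equality.
\item $\op{letter}(w,i)$ returns a name of the class of $w[i]$. Distinct classes have distinct names, and the names are valid until the next update.
\item $\op{count}()$ returns the number of classes.
\end{itemize}
Known letters, and the detection of contradictions between them, are added in Section~\ref{sec:conclusions}.

\subsection{Representing the Collection}

Every symbol is either \emph{free} or \emph{bound}. A free symbol $A$ stands for $|A|$ classes of $\approx$. Its \emph{value} is the string of \emph{letters}
\[
\val(A)=(A,0)(A,1)\cdots(A,|A|-1),
\]
which we call the \emph{block} of $A$. A bound symbol $A$ has a definition $\df(A)$, which is a sequence of length $|A|$, and $\val(A)=\val(\df(A))$. The value of an internal node is the concatenation of the values of its two children. The boundary between these two parts is the \emph{seam} of the node.

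Symbols are created free. The only operation that changes values is $\op{bind}(A,\sigma)$, which sets $\df(A)=\sigma$. It requires that $A$ is free, that $|\sigma|=|A|$, and that $\val(\sigma)$ contains no letter of $A$. The last condition keeps the definitions acyclic. The effect of a binding is to replace the letter $(A,i)$ by $\val(\sigma)[i]$ in every value, for every $i$. Hence the following holds.

\begin{observation}\label{obs:basic}
Every value is a concatenation of whole blocks, and every seam is a boundary between blocks. Two fragments of values that are equal at some moment remain equal forever.
\end{observation}

Each string of the collection is stored as a sequence. We maintain the following correspondence.

\begin{invariant}\label{inv:classes}
There is a bijection between the classes of $\approx$ and the letters of free symbols under which the value of the sequence storing $w$ lists the classes of $w[0],w[1],\ldots$, for every $w$ in the collection.
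\end{invariant}

To execute $\op{unify}(u,v)$, we repeatedly find the first mismatch between the two values and bind one of the symbols that start there. We show that $O(L^2)$ such steps per operation suffice, in the amortized sense. The main task is therefore to answer $\op{LCP}$ queries while symbols are being bound.

\subsection{Comparing Strings}

We reduce a comparison to tests on windows of length $\Theta(2^j)$, for various levels $j$. A window that is not contained in a single block has a copy crossing a seam. So, at each level, only the positions near seams matter. We group these positions into \emph{cells}, with $O(L)$ cells per seam.

A test first checks whether the two windows are already known to be equal. If not, it verifies their equality by a constant number of tests one level lower. If the verification succeeds, the test records the result by \emph{retiring} a cell, that is, by linking it to equal positions in other cells. (If the cell is aligned with itself, we learn a period instead.) A cell is retired only once. Thus, the number of successful verifications at a level is bounded in terms of the number of cells at that level, regardless of how many tests come from above. By Observation~\ref{obs:basic}, a recorded equality is never invalidated.

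The difficulty is that equal fragments are not aligned with the cells. A cell is typically equal to parts of two other cells. Each of these may have been linked to two more, and so on, so after $i$ links the image of a cell consists of up to $2^i$ pieces.

We avoid this as follows. Every link is valid not only on its cell but also on a wide margin around it. Hence, following the links from a \emph{single position} aligns our cell with one whole cell on the other side. All cells have the same size, so the two overlap in a prefix or in a suffix of ours. Binary search then finds \emph{two} cells that together cover it. With only two targets per link, a variant of union by rank keeps the depth logarithmic, and the margins shrink only by an additive term per rank.

\section{Navigating through the Grammar}\label{sec:navigate}

Bindings can make the grammar deep, so we cannot descend through the definitions one at a time. Here and in Section~\ref{sec:compare} we assume that the total number of nodes is $n^{O(1)}$. This is verified in Section~\ref{sec:conclusions}.

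\subsection{Opening a Symbol}

If $A$ is bound and $\df(A)$ has a leaf longer than $|A|/2$, this leaf is unique, and we call it the \emph{heavy child} of $A$. Consider the maximal chain $A=A_0,A_1,\ldots$ in which $A_{i+1}$ is the heavy child of $A_i$. Let $\dep(A)$ be the number of bound symbols in this chain.

For $1\le k\le\dep(A)$ we define a sequence $D_k(A)$ with the same value as $A$. If $A_k$ exists, one occurrence of it in $D_k(A)$ is \emph{marked}. We set $D_1(A)=\df(A)$ and mark the heavy child. We obtain $D_{k+1}(A)$ from $D_k(A)$ by replacing the marked leaf $A_k$ by $D_1(A_k)$. Every unmarked leaf of $D_k(A)$ has length at most $|A|/2$. Once $D_k(A)$ is defined, later bindings do not change it.

For a bound symbol $A$, the operation $\op{open}(A)$ returns $D_k(A)$, where $k$ is the largest power of two not exceeding $\dep(A)$.

\begin{lemma}\label{lem:open}
The operation $\op{open}$ takes $O(L)$ time, apart from work that amounts to $O(L^2)$ time and $O(L^2)$ new nodes per symbol over the lifetime of the structure.
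\end{lemma}

\begin{proof}
For powers of two $k$, we store $D_k(A)$ and the position of its marked leaf once they have been computed. This gives $O(L)$ entries per symbol.

The sequence $D_{2k}(A)$ is defined if and only if $D_k(A)$ is defined, it has a marked leaf $A_k$, and $D_k(A_k)$ is defined. In that case it is obtained by substituting $D_k(A_k)$ for the marked leaf, which costs $O(L)$ time and nodes by Fact~\ref{fact:avl}. This gives a recursive procedure that either returns $D_{2k}(A)$ or fails. A successful call finds a stored entry or creates one. A failing call makes at most one failing recursive call.

We run the procedure for $k=1,2,4,\ldots$ until the first failure. Apart from the creation of entries, this takes $O(L)$ time.
\end{proof}

From now on, we do not count the lifetime cost from Lemma~\ref{lem:open} in the time of individual operations. Note that it is independent of the number of queries.

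\subsection{Locating and Cutting}

\begin{lemma}\label{lem:locate}
Given a nonempty fragment of the value of a node, the operation $\op{locate}$ finds in $O(L^3)$ time an equal fragment that either lies in the block of a free symbol or crosses the seam of an internal node.
\end{lemma}

\begin{proof}
At an internal node, we move to a child that contains the whole fragment. If there is none, the fragment crosses the seam and we stop. At a free symbol we stop as well. At a bound symbol $A$, we continue from $\op{open}(A)=D_k(A)$.

Let $B$ be the next symbol reached. If $B$ is an unmarked leaf, then $|B|\le|A|/2$. Otherwise, $|B|\le|A|$ and $\dep(B)=\dep(A)-k<\dep(A)/2$. The first case occurs $O(L)$ times in total, and the second occurs $O(L)$ times in a row. Hence we open $O(L^2)$ symbols, and each is followed by a descent of length $O(L)$.
\end{proof}

To \emph{divide} a free symbol $A$ means to create two free symbols $A',A''$ with $|A'|+|A''|=|A|$ and to call $\op{bind}(A,A'A'')$. This only renames letters.

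\begin{lemma}\label{lem:cut}
Given a sequence $\sigma$ and $0\le k\le|\sigma|$, the operation $\op{cut}$ computes possibly empty sequences $\sigma',\sigma''$ with $|\sigma'|=k$ and $\val(\sigma)=\val(\sigma')\val(\sigma'')$. It takes $O(L^3)$ time and creates $O(L^3)$ nodes. If $k$ falls strictly inside a block, the symbol of this block is divided at that point. No other binding is made.
\end{lemma}

\begin{proof}
If $k$ is a boundary between leaves or an end of $\sigma$, we use Fact~\ref{fact:avl}. Otherwise, we split $\sigma$ into the leaf $A$ containing the cut and the parts to its left and right. If $A$ is free, we divide it. If it is bound, we cut $\op{open}(A)$ recursively. We then join the two results to the left and the right part, respectively. As in Lemma~\ref{lem:locate}, the recursion has depth $O(L^2)$, and each level costs $O(L)$.
\end{proof}

\section{Comparing Strings under Bindings}\label{sec:compare}

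A \emph{point} is a pair $x=(X,i)$ consisting of a node and an integer. It \emph{exists} if $0\le i<|X|$, and then it carries the letter $\val(X)[i]$. We write $x+\tau=(X,i+\tau)$. Points $x$ and $y$ \emph{agree on} an interval $I$ if, for every $\tau\in I$, the points $x+\tau$ and $y+\tau$ exist and carry the same letter. For a fixed $I$, agreement is symmetric and transitive. By Observation~\ref{obs:basic}, it is never lost.

For each level $0\le j\le L$, we implement a procedure $\op{test}_j(x,y)$. Throughout the section, $m$ denotes $2^j$. The procedure requires that $x+\tau$ and $y+\tau$ exist for all $|\tau|\le14m$, and it gives the following guarantees:
\begin{itemize}
\item if it returns \textsf{true}, then $x$ and $y$ agree on $[-m,m]$;
\item if it returns \textsf{false}, then $x$ and $y$ do not agree on $[-14m,14m]$.
\end{itemize}

\subsection{Cells and Links}

Fix a bound $M=n^{O(1)}$ on the total length of all nodes ever created, and let $h=\lfloor\log_{3/2}M\rfloor+1=O(L)$. Each level $j\ge1$ has its own structure, with parameters
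\[
e=\lfloor m/h\rfloor
\qquad\text{and}\qquad
R_i=2m+2e(h-i)\quad\text{for }-1\le i<h.
\]
Thus $he\le m$, $R_{i-1}=R_i+2e$, and $2m+2e\le R_i\le 6m$.

The points of each node are partitioned into \emph{cells} of $e+1$ consecutive points. Every cell has a \emph{rank}, initially $0$, and is either \emph{active} or \emph{retired}. Initially all cells are active. An active cell $U$ may store a number $\per(U)\in[1,e]$. A retired cell stores a map $\pi$ on its points, called its \emph{link}. The link splits the cell into at most two intervals and translates each of them into a single cell. It therefore takes constant space.

\begin{invariant}\label{inv:cells}\leavevmode
\begin{enumerate}
\item[(a)] Let $z$ be a point of a retired cell of rank $i$, and let $W$ be the cell containing $\pi(z)$. Then $W$ has rank greater than $i$, and the points $z$ and $\pi(z)$ agree on $\{\tau:\pi(z)+\tau\in W\}^{+R_i}$. In particular, they agree on $[-R_i,R_i]$.
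\item[(b)] If an active cell $U$ stores $\per(U)$, then the fragment consisting of $U$ and of $2m$ more points on each side exists and has period $\per(U)$.
\end{enumerate}
\end{invariant}

It is important that the margin in (a) is measured from the \emph{target} cell. This is why nothing is lost when a new link is derived from a link of the same rank.

Ranks change in one way only. When a cell of rank $i$ is retired, at most two other active cells of rank $i$ are promoted to rank $i+1$. The rank of a retired cell never changes.

\begin{lemma}\label{lem:rank}
All ranks are smaller than $h$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of cells of rank at least $i$, among those that contain an existing point. Only such cells are ever used, and $n_0\le M$. Each retirement at rank $i$ contributes at most two cells to $n_{i+1}$, and leaves one cell at rank exactly $i$ forever. Hence $n_{i+1}\le2(n_i-n_{i+1})$, that is, $n_{i+1}\le\frac23n_i$. It follows that $n_h<1$.
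\end{proof}

By Invariant~\ref{inv:cells}(a), following links from any point therefore reaches an active cell in fewer than $h$ steps.

\subsection{Planning a Union}\label{sec:plan}

Let $x$ and $y$ be points of internal nodes that satisfy the requirement of $\op{test}_j$. The procedure $\op{plan}(x,y)$ does not modify the structure. It either reports a \emph{hit}, or it returns a modification that is valid provided that $x$ and $y$ agree on $[-7m,7m]$. It works in rounds, each starting with a shift $d$. In the first round, $d=0$.

\begin{enumerate}
\item Follow links from $x+d$ until reaching an active cell $U$. Write the point reached as $x'+d$. Let $i$ be the rank of $U$, and let $I=\{\tau:x'+\tau\in U\}$.

\item For $c\in I$, define $y_c$, $W_c$, and $K_c$ as follows. Follow links from $y+c$ for as long as the current cell is retired and has rank at most $i$. Write the point reached as $y_c+c$, let $W_c$ be its cell, and let $K_c=\{\tau:y_c+\tau\in W_c\}$.

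Find $c_1,c_2\in I$ with $0\le c_2-c_1\le1$ such that $\min I\in K_{c_1}$ and $\max I\in K_{c_2}$.

\item Suppose that $W_c=U$ for some $c\in\{c_1,c_2\}$, and write $y_c=x'+p$. If $p=0$, or if $\per(U)$ is stored and divides $p$, report a hit. Otherwise return this modification: set $\per(U)$ to $|p|$ if it is undefined, and to $\gcd(\per(U),|p|)$ if it is defined.

\item Otherwise, suppose that $W_c$ has rank smaller than $i$ for some $c\in\{c_1,c_2\}$. Exchange $x$ and $y$, set $d=c$, and start a new round.

\item Otherwise return this modification: retire $U$ with the link
\[
\pi(x'+\tau)=
\begin{cases}
y_{c_1}+\tau&\text{for }\tau\in I,\ \tau\le c_1,\\
y_{c_2}+\tau&\text{for }\tau\in I,\ \tau>c_1,
\end{cases}
\]
and promote those of $W_{c_1},W_{c_2}$ that have rank $i$ to rank $i+1$.
\end{enumerate}

Note that, by the stopping rule in step~2, a cell $W_c$ of rank at most $i$ is active.

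\begin{lemma}\label{lem:plantime}
The procedure $\op{plan}$ takes $O(L^3)$ time. In every round, $I\subseteq[-m,m]$.
\end{lemma}

\begin{proof}
Each $K_c$ has the same size as $I$ and contains $c\in I$, so it contains $\min I$ or $\max I$. We find $c_1,c_2$ by binary search, starting from $c_1=\min I$ and $c_2=\max I$. These values have the required property because $c\in K_c$. While $c_2-c_1>1$, we take a middle value $c$. If $\min I\in K_c$, we set $c_1=c$, and otherwise we set $c_2=c$. This evaluates $K_c$ for $O(L)$ values of $c$, in $O(h)$ time each.

In step~4 the cell $W_c$ is active, so it is the cell $U$ of the next round. The rank of $U$ thus decreases from round to round, and there are at most $h$ rounds. Since $d\in I$ and $|I|=e+1$, in the $r$-th round we have $I\subseteq[-re,re]\subseteq[-m,m]$.
\end{proof}

\begin{lemma}\label{lem:alias}
In any round, let $c\in I$ and $H_c=K_c^{+R_i}$. Then
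\[
[-m,m]\subseteq I^{+2m}\subseteq H_c\subseteq[-7m,7m].
\]
Moreover, $x$ agrees with $x'$ on $H_c$, and $y$ agrees with $y_c$ on $H_c$.
\end{lemma}

\begin{proof}
The first inclusion holds because $d\in I$ and $|d|\le m$. The intervals $I$ and $K_c$ intersect and have size $e+1$, so $I\subseteq K_c^{+e}$. Together with $R_i\ge2m+2e$, this gives the second inclusion.

Next, $K_c\subseteq[c-e,c+e]\subseteq[d-2e,d+2e]$ and $R_{i-1}=R_i+2e$. Therefore
\begin{equation}\label{eq:inside}
H_c\subseteq[c-R_{i-1},c+R_{i-1}]
\qquad\text{and}\qquad
H_c\subseteq[d-R_{i-1},d+R_{i-1}].
\end{equation}
As $|d|\le m$ and $R_{i-1}\le6m$, this gives the third inclusion. In particular, $x$ and $y$ agree with themselves on $H_c$, which settles the cases in which no link is followed.

Every link followed in step~1 leaves a cell of rank at most $i-1$. Suppose that it leads from $z+d$ to $z'+d$. By Invariant~\ref{inv:cells}(a), the points $z$ and $z'$ agree on $[d-R_{i-1},d+R_{i-1}]$, and by~\eqref{eq:inside} they agree on $H_c$. By transitivity, $x$ agrees with $x'$ on $H_c$.

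The same argument, with $c$ in place of $d$, applies to the links in step~2 that leave cells of rank at most $i-1$. A link that leaves a cell of rank exactly $i$ enters a cell of larger rank, so it is the last one and its target is $W_c$. For this link, Invariant~\ref{inv:cells}(a) gives agreement precisely on $K_c^{+R_i}=H_c$.
\end{proof}

\begin{lemma}\label{lem:plan}
If $\op{plan}(x,y)$ reports a hit, then $x$ and $y$ agree on $[-m,m]$. If it returns a modification, and $x$ and $y$ agree on $[-7m,7m]$, then applying the modification preserves Invariant~\ref{inv:cells}.
\end{lemma}

\begin{proof}
Consider first step~3. Here $x'+I=U=y_c+K_c$, so $K_c=I-p$. Since $I$ and $K_c$ intersect, $|p|\le e$. Let $F$ be the fragment $x'+I^{+2m}=y_c+K_c^{+2m}$.

Suppose that a hit is reported. By Lemma~\ref{lem:alias}, it suffices to show that $x'$ and $y_c$ agree on $[-m,m]$. This is clear if $p=0$. Otherwise, note that both $I$ and $K_c$ contain $c\in[-m,m]$. Hence, for $|\tau|\le m$, both $x'+\tau$ and $y_c+\tau$ lie in $F$. Their distance is a multiple of the period $\per(U)$ of $F$, so they carry the same letter.

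For the rest of the proof, assume that $x$ and $y$ agree on $[-7m,7m]$. By Lemma~\ref{lem:alias},
\begin{equation}\label{eq:agree}
x'\text{ and }y_c\text{ agree on }H_c,\quad\text{for every }c\in I.
\end{equation}

Suppose that step~3 returns a modification. Since $y_c=x'+p$ and $I^{+2m}\subseteq H_c$, the fragment $F$ has period $|p|$. Its length exceeds $4m\ge2e$. If it already had the period $\per(U)\le e$, then it has period $\gcd(\per(U),|p|)$ by Fact~\ref{fact:fw}. So Invariant~\ref{inv:cells}(b) is preserved.

Finally, consider step~5. The interval $K_{c_1}$ contains $\min I$ and $c_1$, so it contains every $\tau\in I$ with $\tau\le c_1$. Likewise, $K_{c_2}$ contains every $\tau\in I$ with $\tau>c_1$. Thus $\pi$ translates the two parts of $U$ into $W_{c_1}$ and $W_{c_2}$. These cells differ from $U$ and have rank at least $i$. Those of rank $i$ are active, so they can be promoted, after which both ranks exceed $i$. The agreement required by Invariant~\ref{inv:cells}(a) is exactly~\eqref{eq:agree} for $c=c_1,c_2$. Promoting an active cell does not violate the invariant for any other link.
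\end{proof}

\subsection{Implementation of the Test}

The procedure $\op{test}_j(x,y)$ works as follows.
\begin{enumerate}
\item If $j=0$, read the $29$ letters around each of $x$ and $y$ using $\op{locate}$, and return whether they are the same.
\item Apply $\op{locate}$ to the windows $x+[-14m,14m]$ and $y+[-14m,14m]$. If at least one result lies in a block, return whether both lie in the block of the same symbol at the same offset. Otherwise, replace $x$ and $y$ by the centers of the two results.
\item Call $\op{plan}(x,y)$. If it reports a hit, return \textsf{true}.
\item For $\tau=-7m,-6m,\ldots,7m$, call $\op{test}_{j-1}(x+\tau,y+\tau)$. As soon as one of the calls returns \textsf{false}, return \textsf{false}.
\item Apply the modification returned by $\op{plan}$, and return \textsf{true}.
\end{enumerate}

\begin{lemma}\label{lem:test}
The procedure $\op{test}_j$ meets its specification and preserves Invariant~\ref{inv:cells}.
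\end{lemma}

\begin{proof}
We use induction on $j$; the case $j=0$ is clear.

In step~2, a window that crosses a seam contains the last letter of a block followed by another letter. A window inside a block does not. So if step~2 returns, its answer tells exactly whether the two windows are equal. If it does not return, the new windows are equal to the old ones. Step~3 is correct by Lemma~\ref{lem:plan}.

Each call in step~4 concerns the interval $[\tau-7m,\tau+7m]\subseteq[-14m,14m]$. Its requirement is therefore satisfied, and an answer \textsf{false} is valid for the caller too. If all $15$ calls return \textsf{true}, then $x$ and $y$ agree on all intervals $[\tau-m/2,\tau+m/2]$, and these cover $[-7m,7m]$. The calls do not touch the cells of level $j$, so Lemma~\ref{lem:plan} applies in step~5.
\end{proof}

\begin{lemma}\label{lem:testtime}
Let $G$ be the total number of nodes created. Any $Q$ external calls to $\op{test}$, at any levels and interleaved with bindings and creation of nodes, take $O(QL^4+GL^6)$ time.
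\end{lemma}

\begin{proof}
After step~2, each of $x,y$ is within distance $14m$ of the seam of its node. By Lemma~\ref{lem:plantime}, $\op{plan}$ starts following links only from points within distance $15m$ of a seam. Every other cell that it inspects is the target of a link, and so was inspected before. Hence only cells that come within distance $15m$ of a seam are ever used. As $e+1>m/h$, there are $O(h)$ such cells per node and level. We keep them in arrays allocated with the node, which makes $O(GL^2)$ cells in total.

Each execution of step~5 retires a cell, or defines $\per(U)$ for the first time, or replaces $\per(U)$ by a proper divisor. This happens $O(L)$ times per cell, so step~5 is executed $O(GL^3)$ times.

A call that enters step~4 either reaches step~5 or returns \textsf{false}. An answer \textsf{false} is passed up immediately to the external caller. So each external call gives rise to at most one call of the latter kind per level. Every recursive call is one of at most $15$ made by a call that entered step~4. The total number of calls is therefore $O(QL+GL^3)$. By Lemmas~\ref{lem:locate} and~\ref{lem:plantime}, each takes $O(L^3)$ time outside of its recursive calls.
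\end{proof}

\subsection{Conclusions}

\begin{theorem}\label{thm:lcp}
Suppose that $G=n^{O(1)}$ nodes are created in total, interleaved with arbitrary bindings. Then $q$ queries for the longest common prefix of the current values of two nodes can be answered online in $O((q+G)L^6)$ total time.
\end{theorem}

\begin{proof}
We first show how to decide whether points $x$ and $y$ agree on $[0,\ell-1]$. The first $14$ and the last $14$ positions are compared directly. For every level $j$ and every $\tau\in\{14m,15m,\ldots,27m\}$ with $\tau+14m\le\ell-1$, we run $\op{test}_j$ at shift $\tau$ and at shift $\ell-1-\tau$. All the windows lie within $[0,\ell-1]$, so an answer \textsf{false} proves that there is a mismatch.

Conversely, suppose that all answers are \textsf{true}. Consider a position at distance $\delta\ge14$ from the nearer end of the interval. Choose the level with $14m\le\delta<28m$, and let $\tau$ be the largest multiple of $m$ not exceeding $\delta$. Then $\tau+14m\le2\delta\le\ell-1$. So a test was run within distance $m$ of the position, and there is no mismatch there.

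One comparison thus needs $O(L)$ tests, and binary search finds the longest common prefix with $O(L^2)$ tests. The bound follows from Lemma~\ref{lem:testtime}. It also covers the lifetime cost from Lemma~\ref{lem:open}.
\end{proof}

\section{Unifying Strings}\label{sec:unify}

\subsection{Elementary Steps}

Let $u$ and $v$ be sequences of the same length. To unify them, we repeat the following \emph{step} for as long as their values differ.

Let $p$ be the length of the longest common prefix of the values. A letter that does not end its block determines the next letter, so $p$ is the start of a block in both values. Let these be the blocks of $A$ in $u$ and of $B$ in $v$. We have $A\ne B$. Exchanging $u$ and $v$ if necessary, assume that $|A|\ge|B|$, and let $a=|A|$. Let $C$ be the symbol whose block contains position $p+a-1$ of $\val(v)$. This block starts at some position $q\ge p$. No earlier block in $\val(v)[p..p+a)$ is a block of $A$, as it would have to reach position $p+a-1$. There are two cases.

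\begin{enumerate}
\item $C\ne A$. With two cuts, we compute a sequence $\sigma$ with value $\val(v)[p..p+a)$. If the block of $C$ extends beyond this fragment, then $C$ is divided into $C'C''$, with $|C'|\le a$. We call $\op{bind}(A,\sigma)$.

\item $C=A$. Then $q>p$, because $B\ne A$. Let $d=q-p$, so $0<d<a$. With two cuts, both at block boundaries, we compute a sequence $\omega$ with value $\val(v)[p..q)$. We then compute
\[
\sigma=\omega^{\lfloor a/d\rfloor}\cdot\omega[0..a\bmod d)
\]
with one more cut and $O(L)$ concatenations, by repeated squaring. This cut may divide a symbol of length at most $d<a$. We call $\op{bind}(A,\sigma)$.
\end{enumerate}

In both cases, $\val(\sigma)$ contains no letter of $A$, so the binding is allowed.

\begin{lemma}\label{lem:sound}
If the steps terminate, then Invariant~\ref{inv:classes} holds for the relation required by $\op{unify}(u,v)$.
\end{lemma}

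\begin{proof}
Dividing a symbol only renames classes. The final binding of a step merges the class $(A,i)$ with the class $\val(\sigma)[i]$, for each $i$, and merges nothing else. We claim that these identifications follow from the equation $u=v$. In case~1, they are literally a part of it. In case~2, the equation says that $\val(A)$ is a prefix of $\val(\omega)\val(A)$. By induction on $i$, this forces $(A,i)$ to equal $\val(\omega)[i\bmod d]$, which is $\val(\sigma)[i]$.

Hence the relation we maintain is always contained in the required one. On termination it contains the old relation and all pairs $(u[i],v[i])$, so the two are equal.
\end{proof}

\subsection{The Number of Steps}

The operation $\op{fresh}$ creates one free symbol, $\op{concat}$ uses Fact~\ref{fact:avl}, and $\op{split}$ makes one cut. All three preserve Invariant~\ref{inv:classes}.

\begin{lemma}\label{lem:steps}
During any $t$ operations, $\op{unify}$ performs $O(tL^2)$ steps in total.
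\end{lemma}

\begin{proof}
We use the nonnegative potential
\[
\Phi=\sum_{A\text{ free}}(1+\log|A|).
\]
It is initially zero. Each $\op{fresh}$ and $\op{split}$ increases it by at most $1+L$.

Consider a step that binds a symbol of length $a$. If no symbol is divided, $\Phi$ drops by at least $1$. Otherwise a symbol of some length $c$ is divided into parts of lengths $c'$ and $c''$, and
\[
\Delta\Phi=\log\frac{c'c''}{c\,a}.
\]
If $c\le3a$, then $c'c''\le c^2/4$ gives $\Delta\Phi\le\log\frac34$. We call the step \emph{climbing} if $c>3a$. This can happen only in case~1, where $c'\le a$. So a climbing step has $\Delta\Phi\le0$ and $c''>2a$. It follows that there are $O(tL)$ steps that are not climbing.

After a climbing step, the two values agree on their first $p+a$ positions, and the block of $C''$ starts at position $p+a$ of $\val(v)$. Before the step, some block started at position $p+a$ of $\val(u)$. If it was a block of $C$, then now $C'$ starts there. If it was a block of $A$, then now $B$ starts there; note that $B\ne C$, since $|B|\le a<c$. Any other block is unchanged. In no case does $C''$ start there.

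Thus the values differ at position $p+a$. The same call makes another step, and that step binds a symbol of length at least $c''>2a$. Consequently, at most $L$ climbing steps occur in a row, and each such run is followed by a step that is not climbing.
\end{proof}

\subsection{Conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The updates are correct by Lemmas~\ref{lem:sound} and~\ref{lem:steps}. By Invariant~\ref{inv:classes}, an $\op{LCP}$ query is a query of Theorem~\ref{thm:lcp}, and $\op{letter}$ is a call to $\op{locate}$. The answer to $\op{count}$ is the total length of the free symbols, which we keep in a counter.

There are $O(tL^2)$ operations and steps altogether. Each of them creates $O(1)$ symbols and $O(L^3)$ nodes. Each takes $O(L^3)$ time, apart from $O(1)$ longest common prefix queries. The entries of Lemma~\ref{lem:open} add $O(L^2)$ nodes per symbol, and queries create no other nodes. Hence $G=O(tL^5)$, whatever the state of the cells. This justifies the assumption $G=n^{O(1)}$ and gives the bound $M=O(n^2L^5)$ in advance. Theorem~\ref{thm:lcp}, with $q=O(tL^2)$, yields total time $O(tL^{11})$.
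\end{proof}

A known letter, or \emph{constant}, is modelled by a string $\op{fresh}(1)$ that carries a label. A \emph{conflict} occurs when two different constants become equivalent.

\begin{corollary}\label{cor:constants}
Within the bounds of Theorem~\ref{thm:main}, the data structure can report the first conflict at the update that causes it. Until then, $\op{letter}$ can also return the constant in the given class, if there is one.
\end{corollary}

\begin{proof}
We store the label with the free symbol of length $1$ that represents the constant. Such a symbol is never divided. If a step binds it, then $a=|B|=1$ and its new value is the block of $B$. We move the label to $B$, or report a conflict if $B$ has a label already.
\end{proof}

\section{Dynamic String Unification: Lower Bounds}\label{sec:lower}

With constants, our operations include concatenation, splitting, and equality testing of ordinary strings. The amortized lower bound of $\Omega(\log n)$ per operation for these~\cite{GKKLS} therefore applies here too.

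In contrast to ordinary dynamic strings, we do not expect polylogarithmic worst-case bounds. The obstacle is triangle detection, for which no algorithm near-linear in the number of edges is known; see~\cite{AYZ} for the classical bound.

\begin{theorem}\label{thm:triangle}
Suppose that $\op{fresh}$, $\op{concat}$, $\op{unify}$, and $\op{LCP}$ can be supported in one of the following ways:
\begin{enumerate}
\item[(a)] in worst-case time $T(n)$ per operation, or
\item[(b)] in amortized time $T(n)$ per operation, together with an operation that undoes the latest $\op{unify}$ not undone yet.
\end{enumerate}
Then a triangle in a graph with $k$ edges can be detected in $O(k\cdot T(O(k)))$ time.
\end{theorem}

\begin{proof}
Discard isolated vertices. For each vertex $v$, create two unknowns $a_v$ and $z_v$. Let $P_v$ be the concatenation of $z_w$ over all neighbors $w$ of $v$, and let $Q_v=a_v^{\deg(v)}$. These strings are built with $O(k)$ operations.

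For every edge $uv$, call $\op{unify}(P_u,Q_u)$ and $\op{unify}(P_v,Q_v)$. Now $a_u\approx a_v$ if and only if $u$ and $v$ have a common neighbor, which one query decides. Then undo both calls. In case~(a), this is done by logging the memory writes of the three operations and reverting them.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Substring Equations}

A \emph{substring equation} on a text $T$ of length $N$ has the form $T[a..a+\ell)=T[b..b+\ell)$. An \emph{assignment} fixes one letter of $T$ to a constant.

\begin{corollary}\label{cor:ses}
Any online sequence of $k$ substring equations, assignments, and queries can be processed deterministically in $O(k\log^{11}(kN+1))$ time, and the first inconsistency is reported when it arises. A query may ask for the letter forced at a given position, for the longest common prefix forced for two fragments, or for the number of letters that can still be chosen independently.
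\end{corollary}

\begin{proof}
Let $T=\op{fresh}(N)$. Each fragment is obtained with at most two splits, and each equation or assignment is one call to $\op{unify}$. The number of independent letters is $\op{count}()$ minus the number of constants created. We apply Theorem~\ref{thm:main} and Corollary~\ref{cor:constants}.
\end{proof}

Every phrase of a bidirectional macro scheme is one equation or one assignment. So a scheme can be queried, without decompressing it, while its phrases arrive in any order.

\subsection{Orbits of Interval Pairings}

A \emph{pairing} is a translation or a reflection between two subintervals of $[0,N-1]$ of the same size. The \emph{orbits} are the connected components of the graph that joins each point to its images under the pairings.

\begin{corollary}
Any online sequence of $k$ insertions of pairings and same-orbit queries can be processed deterministically in $O(k\log^{11}(kN+1))$ time. If all pairings are translations, the number of orbits is maintained as well.
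\end{corollary}

\begin{proof}
A translation is a substring equation, so the case of translations follows from Corollary~\ref{cor:ses}.

In general, we take two fresh strings $T$ and $\overline T$ of length $N$. The unknowns $T[i]$ and $\overline T[N-1-i]$ are the two copies of the point $i$. For an interval $J$, let $T_J$ and $\overline T_J$ be the fragments formed by the copies of its points. They list these points in opposite orders. For a translation between $J$ and $J'$, we unify $T_J$ with $T_{J'}$ and $\overline T_J$ with $\overline T_{J'}$. For a reflection, we unify $T_J$ with $\overline T_{J'}$ and $\overline T_J$ with $T_{J'}$.

The graph of identified pairs is a double cover of the graph defining the orbits. Hence $i$ and $i'$ lie in the same orbit if and only if $T[i]$ is equivalent to one of the two copies of $i'$.
\end{proof}

\subsection{Bit-Vector Equalities}

Terms of the core theory of bit-vectors are built from variables of fixed widths and from the bits $0$ and $1$, by concatenation and extraction. We allow shared subterms, and widths written in binary.

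\begin{corollary}
Consider an online sequence of $k$ operations, each of which creates a term, asserts an equality, or asks whether an equality is entailed. If all widths are at most $N$, the sequence can be processed deterministically in $O(k\log^{11}(kN+1))$ time. Unsatisfiability is reported as soon as it arises.
\end{corollary}

\begin{proof}
We represent variables by fresh strings, the two bits by constants, and assertions by calls to $\op{unify}$. The satisfying assignments are exactly the maps from the classes to $\{0,1\}$ that respect the two constants. One exists if and only if there is no conflict. In that case, any two distinct classes receive different bits in some satisfying assignment. So $u=v$ is entailed if and only if $\op{LCP}(u,v)=|u|$.
\end{proof}

\appendix
\section{Model of Computation}\label{app:model}

We use a deterministic word RAM with words of $\Omega(\log n)$ bits, so that arithmetic on lengths and positions takes constant time. If the strings are exponentially long, each such operation can instead be carried out in time polynomial in $\log n$, and the bounds remain of the form $t\cdot\log^{O(1)}n$. The space used is bounded by the running time.

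The bound $n$ need not be known. We keep an estimate, initially $2$. Whenever the number of operations or a length exceeds the estimate, we square it as many times as necessary and replay the history on a new instance. The logarithm of the estimate at least doubles each time, so the costs of all instances form a geometric series dominated by the last one. The names returned by $\op{letter}$ are unaffected, because the symbols created depend only on the sequence of updates.

\end{document}
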